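\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corol}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{\bf Backward uniqueness for parabolic operators:\\ the sharp growth condition at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the solutions of a parabolic equation with variable coefficients may grow at infinity before backward uniqueness is lost. The answer is an integral condition of Osgood type, which links the growth of the solution to the regularity of the coefficients. For smooth coefficients with bounded derivatives, in two or more space dimensions, growth $\exp(C|x|\log^\beta|x|)$ guarantees uniqueness if and only if $\beta\le1$. In particular backward uniqueness fails in the Tychonoff class. It also fails for bounded solutions outside a ball. The counterexamples are real and have no lower order terms.

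\medskip\noindent{\bf Keywords}: backward uniqueness, parabolic operators, Tychonoff class, Osgood condition, Carleman estimates
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{L}
Lu=\partial_tu+\dv(a(t,x)\nabla u)+b(t,x)\cdot\nabla u+c(t,x)u
\end{equation}
be a backward parabolic operator on the strip $[0,T]\times\R^n$. The coefficients are bounded measurable functions, the matrix $a$ is real, symmetric and uniformly positive definite, and $b$, $c$ may be complex. Following Del Santo and Prizzi \cite{DP1}, we say that $L$ has the $\cH$--uniqueness property if zero is the only element of the space $\cH$ satisfying $Lu=0$ and $u(0,\cdot)=0$.

This property depends on the regularity of $a$ and on the growth at infinity permitted by $\cH$. Our aim is to find the exact relation between the two.

For solutions of moderate growth much is known. Lions and Malgrange \cite{LM} proved uniqueness for square integrable solutions when $a$ is Lipschitz--continuous in $t$, and the examples of Miller \cite{Mi} and Mandache \cite{Ma} show that H\"older continuity is not enough. In \cite{DP1} the admissible moduli of continuity in $t$ were identified as those satisfying the Osgood condition $\int_0^1ds/\mu(s)=+\infty$, and solutions of growth $e^{C|x|}$ were allowed. The $C^2$ regularity in $x$ required there was later reduced in \cite{DP2} and \cite{DJP}.

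The growth $e^{C|x|}$ is far below what one expects from the classical theory. For the heat equation uniqueness holds, in both directions of time, in the class $|u|\le Ce^{C|x|^2}$ of Tychonoff \cite{Ty}. T\"acklind \cite{Ta} showed that the exact condition for forward uniqueness in the class $|u|\le e^{G(|x|)}$ is $\int^{\infty}r\,dr/G(r)=+\infty$. Forward uniqueness in the Tychonoff class needs no regularity of the coefficients at all \cite{Ar}. For the backward problem with variable coefficients, the closest result to ours is due to Wu and Zhang \cite{WZ3} (see also \cite{Ng}, \cite{WZ1}, \cite{WZ2}). They treat growth $e^{C|x|^\alpha}$, $\alpha\le2$, for coefficients which are Lipschitz--continuous in $(t,x)$ and whose gradient decays at infinity, like $1/|x|$ in the case of the Tychonoff class. To our knowledge it has remained open whether any decay is needed in the whole space.

In the first part of this paper we suppose that $a$ has modulus of continuity $\mu$ in $t$ and that $|\nabla a|\le C\kappa(|x|)$, the case $\kappa=1$ being allowed. We prove uniqueness for solutions of growth $e^{CG(|x|)}$ provided that
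$$
\int_1^{\infty}\frac{dr}{\kappa(r)G(r)+r^2\mu(1/r)}=+\infty .
$$
This condition contains those of Osgood and T\"acklind, and the result contains the uniqueness theorems of \cite{DP1}, \cite{DP2} and \cite{WZ3}. The proof combines a Carleman estimate on short time intervals with an iteration over balls, in the spirit of the proofs of T\"acklind's theorem. The coefficients are regularized in $t$, as in \cite{CDGS} and \cite{DP1}.

In the second part we show that the restriction on the growth is necessary. If $n\ge2$ and $\int^\infty dr/(\kappa G)<+\infty$, we construct a real counterexample without lower order terms, in which $a$ is smooth and close to the identity. Thus the Tychonoff class is not a class of backward uniqueness, and for smooth coefficients the true borderline lies near $e^{|x|\log|x|}$. The same construction shows that the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} on bounded solutions outside a ball does not extend to smooth coefficients, even if they tend to the identity at infinity.

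The building blocks are the wave packets with which H\"ormander \cite{Ho} proved the necessity of his bracket condition. Assembling approximate solutions into a counterexample is a classical idea (see \cite{Pl}, \cite{Al}). Here we add the packets with random coefficients, and we remove the error by a change of $a$ which is found algebraically. This last step is inspired by Gromov's inversion of underdetermined operators \cite{Gr} and by Kohn's multipliers \cite{Ko}.

Section 2 contains the statements and some comments. Uniqueness is proved in Section 3, and the counterexamples are constructed in Section 4. The symbols $\nabla$ and $\dv$ refer to the space variables, and $B_r=\{|x|<r\}$. In estimates, $c$ and $C$ are positive constants which may change from line to line, and $f\approx g$ means $cg\le f\le Cg$. The product $\zeta\cdot\zeta'$ of complex vectors is bilinear.

\section{Results and remarks}

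We fix three functions.
\begin{itemize}
\item A modulus of continuity $\mu:[0,1]\to[0,1]$, that is, a continuous, concave, strictly increasing function vanishing at $0$. Then $r\mu(1/r)$ is nondecreasing.
\item A function $\kappa:[0,+\infty)\to(0,1]$, equal to $1$ on $[0,1]$, such that $\kappa(r)$ is nonincreasing and $r\kappa(r)$ is nondecreasing. The extreme cases are $\kappa=1$ and $\kappa=\min\{1,1/r\}$.
\item A function $G$ on $[1,+\infty)$ such that
$$
h(r)=\kappa(r)G(r)/r
$$
is nondecreasing and $h\ge1$. Then $G$ is increasing and $G(r)\ge r$.
\end{itemize}
The hypothesis on the principal part will be
\begin{equation}\label{hyp}
|a(t,x)-a(t',x)|\le C\mu(|t-t'|)\quad(|t-t'|\le1),\qquad |\nabla a(t,x)|\le C\kappa(|x|).
\end{equation}
We denote by $\cH_G$ the space of functions $u$ which belong to $H^1([0,T],L^2(B_r))\cap L^2([0,T],H^2(B_r))$ for every $r$ and which satisfy, for some $C$,
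$$
\|u\|_{L^2([0,T]\times B_r)}\le e^{CG(r)}\qquad\text{for all } r\ge1 .
$$

\begin{Theorem}\label{t1}
Let $n\ge1$. Suppose that \eqref{hyp} holds and that
\begin{equation}\label{osg}
\int_1^{\infty}\frac{dr}{\kappa(r)G(r)+r^2\mu(1/r)}=+\infty .
\end{equation}
Then the operator \eqref{L} has the $\cH_G$--uniqueness property.
\end{Theorem}

Our main result goes in the opposite direction.

\begin{Theorem}\label{t2}
Let $n\ge2$ and suppose that
\begin{equation}\label{conv}
\int_1^{\infty}\frac{dr}{\kappa(r)G(r)}<+\infty .
\end{equation}
Then there exist $T>0$, a real symmetric matrix $a$ and a real function $u$, both of class $C^\infty$ on $(-\infty,T]\times\R^n$, such that
\begin{equation}\label{coef}
\tfrac12 I\le a\le\tfrac32 I,\qquad |\partial^\alpha_{t,x}(a-I)|\le C_\alpha\,\kappa(|x|)\quad\text{for all }\alpha,
\end{equation}
\begin{equation}\label{eq}
\partial_tu+\dv(a\nabla u)=0,\qquad \operatorname{supp}u=\{t\ge0\},
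\end{equation}
and $|u(t,x)|\le e^{CG(r)}$ whenever $r\ge1$ and $|x|\le r$.
\end{Theorem}

A translation in $t$ gives such an example on a strip of any prescribed width. The two theorems together yield a characterization.

\begin{Corol}\label{cor}
Let $n\ge2$. If $\mu(s)\le Cs(1+|\log s|)$, then all the operators satisfying \eqref{hyp} have the $\cH_G$--uniqueness property if and only if
$$
\int_1^{\infty}\frac{dr}{\kappa(r)G(r)}=+\infty .
$$
For a general $\mu$, condition \eqref{osg} is necessary and sufficient as soon as one of the functions $h(r)$, $r\mu(1/r)$ is bounded by a multiple of the other.
\end{Corol}

\begin{proof}
The function $H(r)=h(r)+r\mu(1/r)$ is nondecreasing, and \eqref{osg} says that $\int^\infty dr/(rH(r))=+\infty$. If this fails, then
\begin{equation}\label{log}
\frac{\log r}{2H(r)}\le\int_{\sqrt r}^{r}\frac{d\sigma}{\sigma H(\sigma)}\longrightarrow0\qquad(r\to+\infty).
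\end{equation}
For a log--Lipschitz $\mu$ this gives $H\le2h$ for large $r$, so that the failure of \eqref{osg} is equivalent to \eqref{conv}. In the second case the failure of \eqref{osg} implies either \eqref{conv} or $\int_0^1ds/\mu(s)<+\infty$. Under the latter condition \cite[Theorem 3]{DP1} provides a bounded counterexample with $a$ independent of $x$.
\end{proof}

\begin{Rem}
Let $n\ge2$ and let $a$ be Lipschitz or log--Lipschitz in $t$. Three cases deserve mention.

(i) If $\nabla a$ is only bounded, the condition is $\int^\infty dr/G(r)=+\infty$. It holds for $G=r\log(er)$ and fails for $G=r\log^\beta(er)$, $\beta>1$. By \eqref{coef}, bounds on further derivatives of $a$ do not help.

(ii) The Tychonoff class, $G=r^2$, is a uniqueness class if and only if $\int^\infty dr/(r^2\kappa(r))=+\infty$. So the decay $|\nabla a|\le C/|x|$ of \cite{WZ3} can be relaxed to $C\log|x|/|x|$, but not to $C\log^\beta|x|/|x|$ with $\beta>1$.

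(iii) If $|\nabla a|\le C/|x|$, the condition is exactly that of T\"acklind.
\end{Rem}

\begin{Rem}
Here is an informal explanation of \eqref{osg}. Factoring a growth $e^{K|x|}$ out of a solution produces a drift of speed comparable to $K$. Along this drift the coefficients vary at the rate $K\kappa$, which equals $h$ when $K=G(r)/r$. Thus $h(r)$ plays the same role as the rate $r\mu(1/r)$ in the Osgood condition.

In our examples $a=a_0(|x|)I+M(t,x)$, where $a_0$ is real analytic, and $M$ is flat at $t=0$ and rapidly decreasing in $x$. This may be compared with the heat equation on a fixed complete manifold with Ricci curvature bounded below, whose solutions in the Tychonoff class are analytic in $t$ \cite{DZ}.
\end{Rem}

\begin{Rem}
We make no claim of necessity when $n=1$. We also leave open the necessity of \eqref{osg} when $\mu$ is not log--Lipschitz and the ratio of $h(r)$ and $r\mu(1/r)$ oscillates between $0$ and $+\infty$.
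\end{Rem}

For $a=I$, a bounded solution defined outside a ball and vanishing at $t=0$ is zero, whatever its boundary values \cite{ESS}. This was extended to variable coefficients in \cite{WZ2}, under hypotheses which include $|\nabla a|\le E/|x|$. Our last result shows that no slower rate of decay is sufficient.

\begin{Theorem}\label{t3}
Let $n\ge2$ and suppose that $r\kappa(r)\to+\infty$ as $r\to+\infty$. Then there exist $T,r_0>0$, a real symmetric matrix $a$ and a real bounded function $u$, both of class $C^\infty$ on $(-\infty,T]\times\{|x|\ge r_0\}$, which satisfy \eqref{coef} and \eqref{eq} on this set.
\end{Theorem}

\section{Proof of Theorem 1}

We set
$$
\beta_0(r)=\min\{r,1/\kappa(r)\},\qquad \rho_0(x)=\int_0^{|x|}\beta_0(r)\,dr .
$$
Thus $\beta_0=r$ on $[0,1]$ and $\beta_0=1/\kappa$ on $[1,+\infty)$. The function $\beta_0$ is nondecreasing and $\beta_0/r$ is nonincreasing, so $0\le\beta_0'\le\beta_0/r\le1$. With $r=|x|$ it follows that
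\begin{equation}\label{rho0}
\tfrac12r\beta_0\le\rho_0\le r\beta_0,\qquad|\nabla\rho_0|^2\le2\rho_0,\qquad\kappa|\nabla\rho_0|\le1,\qquad0\le\nabla^2\rho_0\le I .
\end{equation}
We extend $a$ to all $t\in\R$ by its values at $t=0$ and $t=T$, and we extend $b$, $c$ by zero. Given $N,\gamma,S\ge1$ and $t_0\in\R$, we define
$$
\tau=N\gamma(t-t_0),\qquad\sigma=\frac{\gamma\rho_0(x)}{S},\qquad\varphi=S(e^{-\tau}-\sigma),
$$
and $Q=\{0<\tau<1,\ \sigma<1\}$. In this section $\|\cdot\|$ is the norm of $L^2(Q)$.

\begin{Prop}\label{p1}
There exist $N$, $S_0$ and $C$, depending only on $L$, with the following property. If
\begin{equation}\label{par}
\gamma\ge1,\qquad S\ge S_0,\qquad\mu\big(1/(\gamma S)\big)\le1/S,
\end{equation}
then
\begin{equation}\label{carl}
\gamma^2S\,\|e^\varphi u\|^2\le C\,\|e^\varphi Lu\|^2
\end{equation}
for all $u\in H^1(\R,L^2(\R^n))\cap L^2(\R,H^2(\R^n))$ with compact support in $Q$.
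\end{Prop}

\step{a) proof of the Carleman estimate}
In this step the constants do not depend on $N,\gamma,S,t_0$. Let $\tilde a$ be obtained by mollifying $a$ in $t$ at the scale $1/(\gamma S)$. By \eqref{hyp} and \eqref{par},
\begin{equation}\label{moll}
|a-\tilde a|\le C/S,\qquad|\partial_t\tilde a|\le C\gamma,\qquad|\nabla\tilde a|\le C\kappa .
\end{equation}
We put $\tilde P=\partial_t+\dv(\tilde a\nabla\,\cdot\,)$ and
$$
v=e^\varphi u,\quad\Lambda=N\gamma S,\quad\lambda=-\partial_t\varphi=\Lambda e^{-\tau},\quad W=\tilde a\nabla\varphi,\quad q=W\cdot\nabla\varphi .
$$
From \eqref{rho0} and \eqref{moll} we have, in $Q$,
\begin{equation}\label{bds}
|\nabla\varphi|^2+|q|\le C\Lambda,\quad|\nabla W|+|W||\nabla\tilde a|\le C\gamma,\quad|\partial_tq|+|W||\nabla q|\le C\gamma\Lambda .
\end{equation}
We write $e^\varphi\tilde Pu=P_1v+P_2v-(\dv W)v$, where
$$
P_1v=\dv(\tilde a\nabla v)+(\lambda+q)v,\qquad P_2v=\partial_tv-2W\cdot\nabla v .
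$$
Integration by parts gives, first for smooth $v$ and then by density,
\begin{align*}
2\re\int P_1v\,\overline{P_2v}
={}&\int\sum_{j,l}\big(\partial_t\tilde a_{jl}-2\dv(\tilde a_{jl}W)\big)\partial_lv\,\partial_j\bar v\\
&+4\re\int\sum_{j,l,m}\tilde a_{jl}\,\partial_jW_m\,\partial_lv\,\partial_m\bar v\\
&+\int\big(N\gamma\lambda-\partial_tq+2\dv((\lambda+q)W)\big)|v|^2 .
\end{align*}
By \eqref{bds} this is at least $(N/e-C)\gamma\Lambda\|v\|^2-C\gamma\|\nabla v\|^2$. Multiplying $P_1v$ by $\bar v$ we also find
$$
\|\nabla v\|^2\le C\Lambda\|v\|^2+C\Lambda^{-1}\|P_1v\|^2 .
$$
Let $\mathcal E=\|e^\varphi\tilde Pu\|^2$. Since $\gamma/\Lambda\le1/N$ and $|\dv W|^2\le C\gamma\Lambda$, we obtain for large $N$
$$
\|P_1v\|^2+N\gamma\Lambda\|v\|^2\le C\mathcal E,\qquad\text{and then}\qquad N\gamma\|\nabla v\|^2\le C\mathcal E .
$$
The matrix $\tilde a$ is uniformly Lipschitz--continuous in $x$, so the $H^2$ estimate for elliptic operators yields
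$$
\|\nabla^2v\|^2\le C(\|P_1v\|^2+\Lambda^2\|v\|^2+\|\nabla v\|^2)\le CS\mathcal E .
$$
We return to $u$, using $|\nabla\varphi|^2+|\nabla^2\varphi|\le C\Lambda$, and get
$$
N\gamma\Lambda\|e^\varphi u\|^2+N\gamma\|e^\varphi\nabla u\|^2+S^{-1}\|e^\varphi\nabla^2u\|^2\le C\mathcal E .
$$
Finally $|Lu-\tilde Pu|\le C(S^{-1}|\nabla^2u|+|\nabla u|+|u|)$, whence
$$
\mathcal E\le2\|e^\varphi Lu\|^2+C(S^{-1}+N^{-1})\mathcal E .
$$
For $N$ and $S_0$ large this proves \eqref{carl}. From now on $N$ is fixed.

\step{b) propagation of smallness}
Let $u\in\cH_G$ satisfy $Lu=0$ and $u(0,\cdot)=0$. We extend it by zero to $t<0$ and set
$$
m(t,\varrho)=\|u\|_{L^2((-\infty,t)\times\{\rho_0<\varrho\})},\qquad\theta=1/40 .
$$

\begin{Lemma}\label{l1}
Let $S_0$ be large enough. Suppose that \eqref{par} holds, and let $\varrho=S/\gamma$ and $t_1\le T-1/(N\gamma)$. If $m(t_1,\varrho)\le e^{-S}$ and $m(T,\varrho)\le e^{\theta S}$, then
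$$
m\Big(t_1+\frac1{4N\gamma},\,\theta\varrho\Big)\le e^{-\theta S}.
$$
\end{Lemma}

\begin{proof}
Choose $t_0$ so that $t_1$ corresponds to $\tau=1/4$. Let $\chi$ be a fixed smooth function of $(\tau,\sigma)$, with compact support in $Q$, equal to $1$ for $1/8\le\tau\le3/4$, $\sigma\le1/2$. By \eqref{rho0}, any such cut--off function satisfies $|\partial_t\chi|+|\nabla\chi|^2+|\nabla^2\chi|\le C\gamma$. Hence
$$
|L(\chi u)|\le C(\gamma|u|+\gamma^{1/2}|\nabla u|).
$$
On the support of $L(\chi u)$, either $\tau\le1/8$ and $\varphi\le S$, or $\varphi\le S/2$. We apply Caccioppoli's inequality
$$
\int\omega^2|\nabla u|^2\le C\int(|\omega\partial_t\omega|+|\nabla\omega|^2+\omega^2)|u|^2
$$
with fixed cut--off functions $\omega(\tau,\sigma)$, supported in $Q\cap\{\tau<1/4\}$ for the first region and in $Q$ for the second. This gives
$$
\|e^\varphi L(\chi u)\|\le C\gamma\big(e^Sm(t_1,\varrho)+e^{S/2}m(T,\varrho)\big)\le C\gamma e^{(1/2+\theta)S}.
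$$
On the set where $1/4\le\tau\le1/2$ and $\sigma\le\theta$ we have $\chi=1$ and $\varphi\ge(3/5-\theta)S$. By \eqref{carl} the $L^2$ norm of $u$ on this set is at most $Ce^{-2\theta S}$. The lemma follows, since $e^{-S}+Ce^{-2\theta S}\le e^{-\theta S}$ for large $S$.
\end{proof}

\step{c) end of the proof of Theorem 1}
Let $H(r)=h(r)+r\mu(1/r)$ and let $A\ge1$ be large. For $j\ge1$ we set
$$
\varrho_j=\theta^{-j},\qquad\gamma_j=AH(\varrho_j^3),\qquad S_j=\gamma_j\varrho_j .
$$
Then $S_{j-1}\le\theta S_j$. The set $\{\rho_0<\varrho_j\}$ is a ball of radius $r_j\in[1,2\varrho_j]$, and \eqref{rho0} gives $G(r_j)\le2\varrho_jh(2\varrho_j)$. Therefore $m(T,\varrho_j)\le e^{\theta S_j}$ for all $j$, if $A$ is large.

Call $j\ge2$ good if $\gamma_j\le\varrho_j$. For a good index $\gamma_jS_j\le\varrho_j^3$, so
$$
\gamma_jS_j\,\mu\big(1/(\gamma_jS_j)\big)\le\varrho_j^3\,\mu(\varrho_j^{-3})\le\gamma_j,
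$$
and the pair $(\gamma_j,S_j)$ satisfies \eqref{par}. By \eqref{osg} the series $\sum1/\gamma_j$ diverges. The indices which are not good contribute a finite amount to it, so it also diverges along the good ones.

Let $t_j$ be the largest $t\in[0,T]$ such that $m(t,\varrho_j)\le e^{-S_j}$. The sequence $(t_j)$ is nonincreasing. By Lemma \ref{l1}, for every good $j$,
$$
\text{either}\quad t_j>T-\frac1{N\gamma_j}\quad\text{or}\quad t_{j-1}-t_j\ge\frac1{4N\gamma_j}.
$$
Since $\sum(t_{j-1}-t_j)\le T$, the first alternative occurs infinitely often. For these indices $m(T-1/A,\varrho_j)\le e^{-S_j}$, and hence $u=0$ for $t\le T-1/A$. As $A$ is arbitrarily large, Theorem \ref{t1} is proved.

\section{Proofs of Theorems 2 and 3}

Both theorems follow from a proposition which produces solutions of a prescribed size $e^{-\varphi}$. Let $n\ge2$, let $D$ be either $\R^n$ or $\{|x|\ge r_0\}$, and let $\Omega=(0,T]\times D$. Let $w$ be a real function on $\R^n$ such that
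\begin{equation}\label{w}
\begin{gathered}
\text{for every $x_0\in\R^n$, $w$ extends holomorphically to the complex ball}\\
\text{$|x-x_0|<c$, and $|w|\le C\kappa(|x_0|)$ there.}
\end{gathered}
\end{equation}
We put $a_0=e^{-2w}$ and $P=\partial_t+\dv(a_0\nabla\,\cdot\,)$. The Hessian of a function $f$ in the metric $e^{2w}dx^2$ is the quadratic form
$$
{\rm H}_f(\xi)=\nabla^2f\,\xi\cdot\xi-2(\xi\cdot\nabla w)(\xi\cdot\nabla f)+|\xi|^2\,\nabla w\cdot\nabla f .
$$

Let $s=s(t,x)$ be a continuous function with $s\ge\max\{1,c|x|\}$, tending to $+\infty$ as $t\to0$ uniformly in $x$. We denote by $\cT$ the set of smooth real functions on $\Omega$ each of whose derivatives in $(t,x)$, order zero included, is $O(s^N)$ for some $N$. We denote by $\cN$ the set of those for which each derivative is $O(s^{-N})$ for every $N$. The same notation is used for vectors and matrices.

Let $\varphi\in\cT$ satisfy $-\partial_t\varphi\ge cs$. The spaces $e^{j\varphi}\cT$ and $e^{j\varphi}\cN$, $j\in\mathbb Z$, are stable under differentiation. We define the local frequency
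$$
k=\big(|\nabla\varphi|^2-a_0^{-1}\partial_t\varphi\big)^{1/2},
$$
so that $cs\le k^2\le Cs^{N_1}$ for some $N_1$. Near a point $X_0=(t_0,x_0)\in\Omega$ we use the local variables
$$
z=(\tau,y)=\big(k(X_0)(t-t_0),\,x-x_0\big).
$$
We suppose that there is a function $R>0$ on $\Omega$ with the following properties.
\begin{itemize}
\item[(A)] $\kappa(|x|)|\nabla\varphi|\le CR$, $R\le Ck$, and $R/\log s\to+\infty$ as $s\to+\infty$.
\item[(B)] For each $X_0\in\Omega$ the functions $s$ and $\varphi$ are defined in the whole ball $|z|\le1$. There $s\approx s(X_0)$, and the derivatives of $\varphi$ of orders $2$ and $3$ with respect to $z$ are bounded by $CR(X_0)$.
\item[(C)] At each point of $\Omega$ there is a unit vector $\xi\in\R^n$ such that
$$
\mathcal B:=\partial_t^2\varphi-4a_0\nabla\varphi\cdot\nabla\partial_t\varphi+4a_0^2\big({\rm H}_\varphi(\nabla\varphi)+k^2{\rm H}_\varphi(\xi)\big)\le-cRk^2 .
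$$
\end{itemize}
Condition (C) says that the bracket condition for a Carleman estimate with weight $e^\varphi$ is violated everywhere.

\begin{Prop}\label{p2}
Under these hypotheses, after decreasing $T$, there exists $u\in e^{-\varphi}\cT$, vanishing on no open set, such that

{\rm(i)} $Pu\in e^{-\varphi}\cN$;

{\rm(ii)} for every vector field $F\in e^{-\varphi}\cN$ there is a symmetric matrix $M\in\cN$ with $\dv(M\nabla u)=\dv F$.
\end{Prop}

The proof occupies steps a)--d). By decreasing $T$ we can make $s$ and $k$ as large as we wish throughout $\Omega$. We use the Cauchy--Kovalevskaya theorem in its uniform version: the size of the complex neighbourhood in which the solution exists, and a bound for the solution there, depend only on the corresponding quantities for the data, and holomorphic dependence on parameters is preserved.

\step{a) the phase}
Fix $X_0\in\Omega$. In this step and the next, $k$, $R$ and $\xi$ denote the values at $X_0$, and all constants and neighbourhoods of $z=0$ are independent of $X_0$. We look for a holomorphic solution of
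\begin{equation}\label{eik}
\partial_\tau\psi+a_0\nabla\psi\cdot\nabla\psi=0,
\end{equation}
bounded in a complex neighbourhood of $0$, such that for real $z$ with $|z|\le r_1$
\begin{equation}\label{gauss}
-CR|z|^2\le\varphi-\varphi(X_0)+k\re\psi\le-cR|z|^2 .
\end{equation}

Let $p=-\nabla\varphi(X_0)/k$ and $\omega=p+i\xi$. Then $|p|\le1$ and $|\omega\cdot\xi|\ge1$. By \eqref{w} we can write $a_0(x_0)/a_0(x_0+y)=1+\sigma g(y)$, where $\sigma=\kappa(|x_0|)$, $g$ is holomorphic and bounded, and $g(0)=0$. We solve the noncharacteristic problem
$$
\nabla\phi\cdot\nabla\phi=(1+\sigma g)\,\omega\cdot\omega,\qquad\phi=\omega\cdot y\ \text{ on }\{y\cdot\xi=0\},\qquad\nabla\phi(0)=\omega .
$$
For the moment regard $\sigma\in[0,1]$ and $p$ as independent parameters. The solution is analytic in $(y,\sigma,p)$, with uniform bounds. For $\sigma=0$ it equals $\omega\cdot y$. For $p=0$ it is purely imaginary at real $y$, because $\phi/i$ solves a real problem. So $\re\phi-p\cdot y$ vanishes for $\sigma=0$ and for $p=0$, and hence it is $O(\sigma|p|)$ together with its $y$--derivatives. By (A), $k\sigma|p|\le CR$.

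The function $\psi^0=-a_0(x_0)(\omega\cdot\omega)\tau+\phi(y)$ solves \eqref{eik}. Set
$$
f=\varphi-\varphi(X_0)+k\re\psi^0 .
$$
By the definitions of $p$ and $k$, $f$ and its first derivatives vanish at $z=0$. By (B) and what we have just seen, its derivatives of orders $2$ and $3$ are $O(R)$. Let $f''$ be its Hessian in $z$ at $0$, and let
$$
V=V_1+iV_2=(1,\,2a_0(x_0)\omega)\in\mathbb C^{1+n}.
$$
Differentiating \eqref{eik}, we see that every solution with $\nabla\psi(0)=\omega$ satisfies
\begin{equation}\label{hess}
\psi''(0)V=\big(0,\;2a_0(\omega\cdot\omega)\nabla w\big).
\end{equation}
In particular
$$
k\re\big((\psi^0)''(0)V\cdot\bar V\big)=4a_0^2\big((1-|p|^2)\nabla w\cdot\nabla\varphi-2(\xi\cdot\nabla w)(\xi\cdot\nabla\varphi)\big).
$$
Adding the contribution of $\varphi$ we obtain
$$
f''V_1\cdot V_1+f''V_2\cdot V_2=f''V\cdot\bar V=k^{-2}\mathcal B .
$$
By (C), the number $\delta=-k^{-2}\mathcal B/|V|^2$ satisfies $\delta\approx R$.

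The matrix $Q_1=-f''-\delta I$ satisfies $Q_1V_1\cdot V_1+Q_1V_2\cdot V_2=0$. This is the compatibility condition for the existence of a real symmetric $Q_2$ with $Q_2V_2=Q_1V_1$ and $Q_2V_1=-Q_1V_2$. The vectors $V_1$, $V_2$ are uniformly independent, so we can take $Q_2=O(R)$. Then $Q=Q_1+iQ_2$ is symmetric, $Q=O(R)$ and $QV=0$.

Let $\psi$ be the solution of \eqref{eik} with
$$
\psi=\psi^0+\frac1{2k}\,Qz\cdot z\qquad\text{on }\{\tau=0\}.
$$
As $R\le Ck$, it exists in a fixed complex neighbourhood of $0$. Holomorphic dependence on the parameter $Q/k$ gives $\psi-\psi^0=O(R/k)$ there. The difference $\psi-\psi^0$ and its first derivatives vanish at $0$. The form $k(\psi-\psi^0)''(0)$ agrees with $Q$ on $\{\tau=0\}$ and annihilates $V$ by \eqref{hess}, so it equals $Q$. Consequently
$$
\varphi-\varphi(X_0)+k\re\psi=-\tfrac12\delta|z|^2+O(R|z|^3),
$$
and \eqref{gauss} holds for a small fixed $r_1$.

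\step{b) the wave packets}
By \eqref{eik},
$$
P(e^{k\psi}A)=e^{k\psi}\big(k\mathcal LA+\dv(a_0\nabla A)\big),\qquad
\mathcal L=\partial_\tau+2a_0\nabla\psi\cdot\nabla+\dv(a_0\nabla\psi).
$$
For each multi--index $\alpha\in\mathbb N^n$ with $|\alpha|\le3$ we solve
$$
\mathcal LA_0=0,\quad A_0|_{\tau=0}=y^\alpha;\qquad\mathcal LA_j=-\dv(a_0\nabla A_{j-1}),\quad A_j|_{\tau=0}=0 .
$$
In holomorphic coordinates which straighten the vector field in $\mathcal L$, these are linear ordinary differential equations. Hence all the $A_j$ are holomorphic in one neighbourhood of $0$, and on a smaller one $|A_j|+|\dv(a_0\nabla A_j)|\le C_j$. We set $A^\alpha=\sum_{j\le J(k)}k^{-j}A_j$, where $J(k)\to\infty$ so slowly that
$$
A^\alpha=A_0+O(k^{-1}),\qquad k\mathcal LA^\alpha+\dv(a_0\nabla A^\alpha)=O(k^{-N})\quad\text{for all }N .
$$
By Cauchy's inequalities the same estimates hold for the derivatives on $|z|\le r_1$, after decreasing $r_1$.

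Let $\chi\in C_0^\infty(\{|z|<r_1\})$ be equal to $1$ for $|z|\le r_1/2$, and define
$$
U_{X_0,\alpha}=\chi(z)\,e^{-\varphi(X_0)+k\psi}A^\alpha .
$$
Where $\chi$ is not constant, \eqref{gauss} provides a factor $e^{-cR}$, which is $O(s^{-N})$ for every $N$ by (A). Thus, for each derivative $\partial$ in $(t,x)$, there is $N'$ such that for all $N$
\begin{equation}\label{pack}
|\partial U_{X_0,\alpha}|\le Cs^{N'}e^{-\varphi},\qquad|\partial PU_{X_0,\alpha}|\le C_Ns^{-N}e^{-\varphi},
\end{equation}
uniformly in $X_0$.

\step{c) the random superposition}
The set $\Omega_j=\{X\in\Omega:2^j\le s<2^{j+1}\}$ has diameter $O(2^j)$. We choose in it at most $C2^{Cj}$ points such that every point of $\Omega_j$ is within $2^{-jN_1}$ of one of them. Let $(X_\nu)$ be the family of all these points, and put
$$
u=\re\sum_\nu\sum_{|\alpha|\le3}\zeta_{\nu,\alpha}U_{X_\nu,\alpha},\qquad\zeta_{\nu,\alpha}\in\mathbb C,\quad|\zeta_{\nu,\alpha}|\le1 .
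$$
By (B) the sum is locally finite, and at each point it has at most $Cs^C$ nonzero terms. So \eqref{pack} gives $u\in e^{-\varphi}\cT$ and $Pu\in e^{-\varphi}\cN$, with bounds independent of the $\zeta_{\nu,\alpha}$.

In the rest of the proof of the proposition, subscripts on $u$, $f$, $g$, $q$ denote derivatives in $x$. We set $\{f,g\}=f_1g_2-f_2g_1$ and
$$
d=\{u_1,u_2\},\qquad d'=\{u_1,d\},\qquad d''=\{u_2,d\},
$$
$$
Z=(e^\varphi\nabla u,\;e^{2\varphi}d,\;e^{3\varphi}d',\;e^{3\varphi}d'')\in\cT .
$$

\begin{Lemma}\label{l2}
The coefficients $\zeta_{\nu,\alpha}$ can be chosen so that $|Z|\ge cs^{-N}$ in $\Omega$ for some $N$.
\end{Lemma}

\begin{proof}
Let the coefficients be independent and uniformly distributed in the unit disc. Fix $X\in\Omega$ and consider the random vector
$$
\mathcal J=\big(e^{\varphi}\partial_x^{\alpha}u(X)\big)_{|\alpha|\le3},\qquad|\mathcal J|\le Cs^C .
$$
There is a point $X_\nu$ in whose local variables $X$ satisfies $|z|\le C/k$. Then $\chi=1$ near $X$, and by \eqref{gauss} the number $e^{\varphi-\varphi(X_\nu)+k\psi}$ has modulus at least $c$ at $X$.

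If the other coefficients are frozen, $\mathcal J$ is a constant vector plus $\re(\mathcal M\zeta_\nu)$, where $\zeta_\nu=(\zeta_{\nu,\alpha})_\alpha$. By Leibniz' rule the square matrix $\mathcal M$ is a product of two factors. One is triangular, with the above number on the diagonal. The other is $(\partial_y^{\alpha'}A^\alpha)$, which differs from $\operatorname{diag}(\alpha!)$ by $O(1/k)$. So $|\det\mathcal M|\ge c$ and $\|\mathcal M\|\le Cs^C$. It follows that $\mathcal J$ has a probability density bounded by $Cs^C$.

Now $Z(X)$ is a polynomial in $\mathcal J$. We estimate the volume of the set of those $\mathcal J$ for which $|\mathcal J|\le Cs^C$ and $|Z|\le\delta\le1$, omitting the factor $e^\varphi$ from the notation. The condition $|\nabla u|\le\delta$ contributes a factor $C\delta^n$. Moreover
$$
d=u_{11}u_{22}-u_{12}^2,\qquad d'=u_{11}^2u_{222}+\cdots,\qquad d''=-u_{22}^2u_{111}+\cdots,
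$$
where the omitted terms do not contain $u_{222}$ and $u_{111}$ respectively.

Where $|u_{11}|\ge\delta^{2/5}$ we integrate first in $u_{222}$, then in $u_{22}$, then in $u_{11}$, and obtain a factor
$$
C\int_{\delta^{2/5}}^\infty\frac{\delta}{\sigma^2}\,\frac{\delta}{\sigma}\,d\sigma\le C\delta^{6/5}.
$$
The region $|u_{22}|\ge\delta^{2/5}$ is treated symmetrically. In the remaining region $u_{11}$, $u_{22}$ and $u_{12}$ are all $O(\delta^{2/5})$, which gives the same factor. Therefore
$$
{\rm Prob}\big(|Z(X)|\le\delta\big)\le Cs^C\delta^{\,n+6/5}.
$$

The first derivatives of $Z$ are bounded by $Cs^C$ for every choice of the coefficients. So there is a fixed set of at most $C2^{Cj}\delta^{-n-1}$ points of $\Omega_j$ such that, if $|Z|\le\delta/2$ somewhere in $\Omega_j$, then $|Z|\le\delta$ at one of these points. This event has probability at most $C_12^{C_1j}\delta^{1/5}$, for some $C_1$. We take $\delta=c\,2^{-5(C_1+1)j}$ with $c$ small. The sum of these probabilities over $j$ is then less than $1$, and the lemma follows.
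\end{proof}

We fix such coefficients. Clearly $u$ vanishes on no open set.

\step{d) the correction of the coefficients}
It remains to prove (ii). For a vector field $F\in e^{-\varphi}\cN$ we write $F\equiv0$ if $\dv F=\dv(M\nabla u)$ for some symmetric $M\in\cN$. Such fields form a vector space. Let $E_1,\dots,E_n$ be the canonical basis of $\R^n$. In each formula below $q$ is an arbitrary element of $e^{J\varphi}\cN$, where the integer $J$ is the one which puts the field in $e^{-\varphi}\cN$. We start from
\begin{equation}\label{rules}
q(u_iE_j+u_jE_i)\equiv0,\qquad q_jE_i-q_iE_j\equiv0 .
\end{equation}
Indeed the first field has the form $M\nabla u$, and the second is divergence free.

Call a function $f\in\bigcup_Je^{J\varphi}\cT$ a {\it multiplier} if $qfE_l\equiv0$ for all $q$ and $l$. We must show that $1$ is a multiplier. If $f$ is a multiplier, the second relation in \eqref{rules}, applied to $qf$, gives
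\begin{equation}\label{swap}
qf_jE_i\equiv qf_iE_j .
\end{equation}
So if $f$ and $g$ are multipliers, then $qf_ig_jE_l$ is symmetric, modulo $\equiv$, in $(i,l)$ and in $(j,l)$, and hence in $(i,j)$. This means that $\{f,g\}$ is a multiplier.

By Lemma \ref{l2} we have $|Z|^{-2}\in\cT$. Therefore
\begin{equation}\label{one}
\text{$1$ is a linear combination of the components of $Z$ with coefficients in $\cT$.}
\end{equation}
It is thus enough to prove that $u_1,\dots,u_n$ are multipliers, since then so are $d$, $d'$ and $d''$.

Put $W_{lm}=u_lE_m$. By \eqref{rules}, $qW_{lm}$ is skew in $(l,m)$ modulo $\equiv$. The field $qu_iW_{lm}$ is symmetric in $(i,l)$ and skew in $(l,m)$, which forces
\begin{equation}\label{first}
qu_iW_{lm}\equiv0 .
\end{equation}
Hence $u_iu_l$ is a multiplier, and \eqref{swap} gives
$$
q\big(u_{ij}W_{lm}+u_{lj}W_{im}-u_{im}W_{lj}-u_{lm}W_{ij}\big)\equiv0 .
$$
We add the same relation with $i$ and $j$ exchanged and use the skew symmetry of $W$:
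$$
2qu_{ij}W_{lm}+q\big(u_{lj}W_{im}+u_{mj}W_{il}+u_{li}W_{jm}+u_{mi}W_{jl}\big)\equiv0 .
$$
The first term is skew in $(l,m)$ and the second is symmetric. Therefore
\begin{equation}\label{second}
qu_{ij}W_{lm}\equiv0 .
\end{equation}
Every monomial of $d$, $d'$, $d''$ contains a second derivative of $u$. So, by \eqref{one}, the function $1$ is a linear combination of the $u_i$ and the $u_{ij}$ with coefficients in $e^\varphi\cT$. Now \eqref{first} and \eqref{second} give $qW_{lm}\equiv0$. Each $u_l$ is thus a multiplier, and Proposition \ref{p2} is proved.

\step{e) the choice of the metric}
We extend $\beta_0$ to an odd function on $\R$ and put $\beta=\pi^{-1/2}\beta_0*e^{-r^2}$. This is an odd entire function, with $\beta'>0$ on $\R$. Recall that $0\le\beta_0'\le\beta_0/r$. The values of $\beta_0(r)/r$ at two points $r$, $r'$ differ by a factor of at most $1+|r-r'|$. Hence, for $r>0$ and $|\sigma|\le1$,
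$$
|\beta'(r+i\sigma)|+|\beta(r+i\sigma)-\beta_0(r)|\le C\beta_0(r)/r .
$$
It follows that $\beta\approx\beta_0$ on $(0,+\infty)$. It also follows that, in a narrow strip around $\R$, the only zero of $\beta$ is a simple one at $0$, and $|\beta(r+i\sigma)|\approx1/\kappa(r)$ for $r\ge1$.

For a small $\varepsilon\ne0$ we define two radial functions by
$$
w=-2\varepsilon\,\frac{\sin r}{\beta(r)},\qquad
\rho(0)=0,\quad\rho'(r)=e^{w}\Big(\beta(r)+\varepsilon\sin r-\frac\varepsilon8\sin2r\Big).
$$
Both are even and analytic in $r$, and so they are analytic in $x$. Condition \eqref{w} holds, with $|w|\le C|\varepsilon|\kappa$. Moreover $\rho'=(1+O(\varepsilon))\beta$, and
\begin{equation}\label{rho}
\rho\approx r\beta_0,\qquad|\nabla\rho|\approx\beta_0,\qquad|\nabla\rho|^2\le C\rho\,\beta_0/r\le C\rho,\qquad|\nabla^j\rho|\le C_j\quad(j\ge2).
\end{equation}
Let $\nu=x/|x|$ (any unit vector if $x=0$). The oscillation of $w$ makes $\rho$ strictly convex, or strictly concave, in some direction at every point.

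\begin{Lemma}\label{l3}
If $\varepsilon>0$ is small, then at every $x$ there is a unit vector $\xi$ such that
$$
\varepsilon^{-1}\big({\rm H}_\rho(\xi)+\vartheta\,{\rm H}_\rho(\nu)\big)\ge1/10\qquad\text{for all }\vartheta\in[0,1].
$$
If $\varepsilon<0$ is small and $r\kappa(r)\to+\infty$, the same holds for large $|x|$.
\end{Lemma}

\begin{proof}
Let $\nu^\perp$ be a unit vector orthogonal to $\nu$, and let
$$
f=\cos r-\tfrac14\cos2r=\tfrac14+\cos r-\tfrac12\cos^2r .
$$
Using $|\sin r|\le C\beta$ and $0<\beta'\le C\beta/r$ we compute
\begin{align*}
{\rm H}_\rho(\nu)&=\rho''-w'\rho'=\varepsilon f+O(\varepsilon^2)+g_1,\\
{\rm H}_\rho(\nu^\perp)&=\rho'(1/r+w')=-2\varepsilon\cos r+O(\varepsilon^2)+g_2,
\end{align*}
where $0\le g_1,g_2\le C\beta_0/r$. If $\cos r\ge-1/10$ we take $\xi=\nu$ and note that $f\ge1/7$. Otherwise we take $\xi=\nu^\perp$ and note that $-2\cos r\ge1/5$ and $-2\cos r+f\ge1/4$. For $\varepsilon>0$ the terms $g_1$, $g_2$ have the favourable sign. If $r\kappa(r)\to+\infty$ they tend to zero.
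\end{proof}

\step{f) end of the proof of Theorem 2}
Fix a small $\varepsilon>0$. Hypothesis \eqref{conv} says that $\int^\infty dr/(rh(r))<+\infty$. We first regularize $h$. Let $f(\sigma)=1/h(e^{\sigma/3})$ for $\sigma\ge0$ and $f(\sigma)=1/h(1)$ for $\sigma<0$, and define $\gamma$ by
$$
\frac1{\gamma(e^\sigma)}=\int_\R\frac{f(\sigma-\sigma')}{(1+\sigma'^2)^2}\,d\sigma' .
$$
The function $f$ is nonincreasing and integrable at $+\infty$, and each derivative of the kernel is bounded by a multiple of the kernel. So $\gamma$ is smooth and nondecreasing, and for $s\ge2$
$$
\gamma(s)\le C\min\{h(s^{1/3}),\log^3s\},\qquad|\gamma^{(j)}(s)|\le C_js^{-j}\gamma(s),\qquad\int_2^\infty\frac{ds}{s\gamma(s)}<+\infty .
$$
As in \eqref{log}, $\gamma(s)/\log s\to+\infty$.

Let $\Gamma(s)=\int_1^s\gamma$ and let $\eta\in(0,1)$, to be chosen. For small $t>0$ we define $Y(t)$ by
$$
\int_{Y(t)}^\infty\frac{ds}{s\gamma(s)}=\eta t .
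$$
Then $Y'=-\eta Y\gamma(Y)$, $Y''\ge0$, $|Y^{(j)}|\le C_jY(\eta\gamma(Y))^j$, and $Y\to+\infty$ as $t\to0$. We take $D=\R^n$ and
$$
s=\rho(x)+Y(t),\qquad\varphi=Y^2-\Gamma(s)-t\rho,\qquad R=\gamma(s)+t .
$$
Clearly $\varphi\in\cT$ and $\nabla\varphi=-R\nabla\rho$. We check the other hypotheses of Proposition \ref{p2}, for $T$ small depending on $\eta$.

First,
\begin{equation}\label{lam}
-\partial_t\varphi=\eta Y\gamma(Y)\big(2Y-\gamma(s)\big)+\rho\ \ge\ \eta Y^2\gamma(Y)+\rho/2\ \ge\ s/2 .
\end{equation}
The first inequality is evident if $\gamma(s)\le Y$. Otherwise it follows from $Y\gamma(Y)\gamma(s)\le\gamma(s)^3\le(s-\gamma(s))/2\le\rho/2$. Property (A) is now a consequence of \eqref{rho} and of the bounds on $\gamma$.

Next we prove (C). Since $\gamma'\ge0$, we have ${\rm H}_\varphi\le-R\,{\rm H}_\rho$. The vector $\nabla\varphi$ is radial and $|\nabla\varphi|\le k$, so Lemma \ref{l3} provides $\xi$ with
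$$
{\rm H}_\varphi(\nabla\varphi)+k^2{\rm H}_\varphi(\xi)\le-\varepsilon Rk^2/10 .
$$
By \eqref{lam}, with constants independent of $\eta$,
$$
\partial_t^2\varphi\le(Y^2)''\le C\eta^2Y^2\gamma(Y)^2\le C\eta Rk^2 .
$$
Also $-\partial_tR\le\eta\gamma'(s)Y\gamma(Y)\le C\eta R^2$, whence
$$
-\nabla\varphi\cdot\nabla\partial_t\varphi=-|\nabla\varphi|^2\,\partial_tR/R\le C\eta Rk^2 .
$$
So (C) holds for a small $\eta$, which we now fix.

To prove (B), recall that $\sqrt\rho$ is Lipschitz--continuous and that $|\partial_\tau\log Y|\le\gamma(Y)/k$, where $k=k(X_0)$. Since $k\ge c\sqrt{Y(t_0)}$, the function $Y$ stays within a factor $2$ of $Y(t_0)$ for $|\tau|\le1$. In particular $Y$ is defined there, and $s\approx s(X_0)$ in the ball $|z|\le1$. From \eqref{rho} and $k^2\ge c(Y^2\gamma(Y)+\rho)$ we get in this ball, for $j=2,3$,
$$
|\partial_zs|\le C\sqrt s,\qquad|\partial_z^js|\le C,\qquad|\partial_\tau^jY^2|\le C\gamma(Y),\qquad|\partial_z^j(t\rho)|\le C .
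$$
Together with $|\Gamma^{(j)}(s)|\le C_js^{1-j}\gamma(s)$, $j\ge1$, this gives (B).

Let $u$ be given by Proposition \ref{p2}, and set
$$
F(t,x)=-x\int_0^1(Pu)(t,\sigma x)\,\sigma^{n-1}d\sigma,
$$
so that $\dv F=-Pu$. The function $\rho$ increases with $|x|$, and $s^{-N}e^{\Gamma(s)}$ is increasing for large $s$. Hence
$$
(s^{-N}e^{-\varphi})(t,\sigma x)\le C_N\,(s^{-N}e^{-\varphi})(t,x)\qquad(0\le\sigma\le1),
$$
and therefore $F\in e^{-\varphi}\cN$. Let $M$ be given by (ii) and put $a=a_0I+M$. Then $\partial_tu+\dv(a\nabla u)=0$ in $\Omega$.

As $t\to0$, the functions $u$ and $M$ tend to zero with all their derivatives, locally uniformly in $x$. We extend them by zero to $t\le0$, and \eqref{eq} holds. After a further decrease of $T$, \eqref{coef} follows from \eqref{w}, from $M\in\cN$ and from $1/s\le C\kappa(|x|)$.

Finally, $|u|\le Cs^Ce^{-\varphi}$. Where $\rho\le Y$ this is at most $Ce^{-Y^2/2}$. Where $\rho\ge Y$ it is at most $C\exp(C\rho\,\gamma(2\rho))$. For large $r=|x|$ we have $2\rho\le r^3$, so that
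$$
\rho\,\gamma(2\rho)\le Cr\beta_0(r)h(r)=CG(r).
$$
Theorem \ref{t2} is proved.

\step{g) end of the proof of Theorem 3}
Now fix a small $\varepsilon<0$. We take $D=\{|x|\ge r_0\}$, with $r_0$ large, and
$$
s=\rho+1/t,\qquad\varphi=\rho^2/t^2,\qquad R=2\rho/t^2 .
$$
Then $\varphi\in\cT$, $-\partial_t\varphi\ge s$, $R\ge s$ and $k\ge|\nabla\varphi|=R|\nabla\rho|\ge cR$. With \eqref{rho} this gives (A).

Since $k\ge ct^{-2}$, for small $T$ the quantities $t$, $\rho$ and $|\nabla\rho|$ vary by bounded factors in each ball $|z|\le1$. By \eqref{rho}, $|\nabla^j\varphi|\le CR$ for $j=2,3$. Each derivative in $\tau$ produces a factor $O(1/(kt))$, which is bounded. Moreover $|\nabla\varphi|/(kt)$ and $\varphi/(kt)^2$ are $O(1/t)$, and $1/t\le tR$. This proves (B).

As for (C), we have
$$
\partial_t^2\varphi-4a_0\nabla\varphi\cdot\nabla\partial_t\varphi\le Ck^2/t\le CtRk^2,\qquad
{\rm H}_\varphi(\xi)=R\,{\rm H}_\rho(\xi)+R\,\frac{(\xi\cdot\nabla\rho)^2}{\rho}.
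$$
By Lemma \ref{l3} and \eqref{rho}, for a suitable $\xi$,
$$
\mathcal B\le\Big(Ct+\frac{C}{r\kappa(r)}-c|\varepsilon|\Big)Rk^2 .
$$
So (C) holds if $T$ is small and $r_0$ is large.

Let $u$ be given by Proposition \ref{p2}. The field
$$
F(t,x)=x\int_1^\infty(Pu)(t,\sigma x)\,\sigma^{n-1}d\sigma
$$
satisfies $\dv F=-Pu$. It belongs to $e^{-\varphi}\cN$, because $\varphi$ and $s$ increase with $|x|$ and $s\ge c|x|$. As before we take $a=a_0I+M$, with $M$ given by (ii), we extend $u$ and $M$ by zero to $t\le0$, and we decrease $T$. Then \eqref{coef} and \eqref{eq} hold, and $|u|\le Cs^Ce^{-\rho^2/t^2}$ is bounded. Theorem \ref{t3} is proved.

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Non--unicit\'e du probl\`eme de Cauchy, Ann. of Math. {\bf 117} (1983), 77--108.

\bibitem{Ar} D. G. Aronson, Non--negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa {\bf 22} (1968), 607--694.

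\bibitem{CDGS} F. Colombini, E. De Giorgi, S. Spagnolo, Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps, Ann. Scuola Norm. Sup. Pisa {\bf 6} (1979), 511--559.

\bibitem{DJP} D. Del Santo, C. J\"ah, M. Paicu, Backward uniqueness for parabolic operators with non--Lipschitz coefficients, Osaka J. Math. {\bf 52} (2015); arXiv:1404.7405.

\bibitem{DP1} D. Del Santo, M. Prizzi, Backward uniqueness for parabolic operators whose coefficients are non--Lipschitz continuous in time, J. Math. Pures Appl. {\bf 84} (2005), 471--491; arXiv:math/0402138.

\bibitem{DP2} D. Del Santo, M. Prizzi, A new result on backward uniqueness for parabolic operators, Ann. Mat. Pura Appl. {\bf 194} (2015); arXiv:1112.2472.

\bibitem{DZ} H. Dong, Q. S. Zhang, Time analyticity for the heat equation and Navier--Stokes equations, J. Funct. Anal. {\bf 279} (2020), 108563.

\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v Sver\'ak, Backward uniqueness for parabolic equations, Arch. Ration. Mech. Anal. {\bf 169} (2003), 147--157.

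\bibitem{Gr} M. Gromov, {\it Partial Differential Relations}, Springer, Berlin, 1986.

\bibitem{Ho} L. H\"ormander, {\it Linear Partial Differential Operators}, Springer, Berlin, 1963.

\bibitem{Ko} J. J. Kohn, Subellipticity of the $\bar\partial$--Neumann problem on pseudo--convex domains: sufficient conditions, Acta Math. {\bf 142} (1979), 79--122.

\bibitem{LM} J.-L. Lions, B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, Math. Scand. {\bf 8} (1960), 277--286.

\bibitem{Ma} N. Mandache, On a counterexample concerning unique continuation for elliptic equations in divergence form, Math. Phys. Anal. Geom. {\bf 1} (1998), 273--292.

\bibitem{Mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self--adjoint divergence form with H\"older continuous coefficients, Arch. Rational Mech. Anal. {\bf 54} (1974), 105--117.

\bibitem{Ng} T. Nguyen, On a question of Landis and Oleinik, Trans. Amer. Math. Soc. {\bf 362} (2010); arXiv:0711.0965.

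\bibitem{Pl} A. Pli\'s, On non--uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. {\bf 11} (1963), 95--100.

\bibitem{Ta} S. T\"acklind, Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique, Nova Acta Soc. Sci. Upsaliensis {\bf 10} (1936), 1--57.

\bibitem{Ty} A. Tychonoff, Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, Mat. Sb. {\bf 42} (1935), 199--216.

\bibitem{WZ1} J. Wu, L. Zhang, Backward uniqueness for parabolic operators with variable coefficients in a half space, arXiv:1306.3322.

\bibitem{WZ2} J. Wu, L. Zhang, The Landis--Oleinik conjecture in the exterior domain, Adv. Math. {\bf 302} (2016), 190--230.

\bibitem{WZ3} J. Wu, L. Zhang, Backward uniqueness for general parabolic operators in the whole space, Calc. Var. Partial Differential Equations {\bf 58} (2019); arXiv:1711.09567.

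\end{thebibliography}

\end{document}
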